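\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Antipodal folding of Grassmannian quivers]{ANTIPODAL FOLDING OF GRASSMANNIAN QUIVERS AND OBSTRUCTIONS TO REDDENING SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A quiver with a reddening sequence has a finite-dimensional Jacobian algebra for every nondegenerate potential. The converse is known to fail for once-punctured closed surfaces and for the exceptional quiver $X_7$, all of which are of finite mutation type. We show that these are not the only obstructions. Identifying antipodal boundary vertices in the quiver of the Grassmannian ${\rm Gr}(N, 2N)$, for odd $N$, we construct an infinite series of Jacobi-finite nondegenerate quivers with potential that have no reddening sequence. The first member is mutation equivalent to $X_7$. For the other members, the failure is not caused by any subquiver of finite mutation type, even after mutation.
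\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the gap between two finiteness properties of a quiver: the finite-dimensionality of its Jacobian algebra, and the existence of a reddening sequence. Jacobian algebras and their mutations were introduced into cluster theory by Derksen-Weyman-Zelevinsky \cite{DWZ}, and a finite-dimensional one has a Hom-finite cluster category by \cite{Ami}. A reddening sequence joins the initial cluster-tilting object of this category to its shift, and its existence forces every nondegenerate potential to be Jacobi-finite (see \cite{BDP, KD}). The converse fails for the once-punctured torus \cite{Pla}, for all once-punctured closed surfaces \cite{Lad1, Lad2}, and for the quiver $X_7$ of Derksen-Owen \cite{DO, Sev, Lad3}. Mills \cite{Mil} proved that there are no other connected exceptions of finite mutation type. Since the existence of a reddening sequence passes to mutations and to full subquivers \cite{Mul}, each of these quivers is an obstruction inside larger ones. These results leave the following question open.

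\smallskip
\emph{If a quiver has a Jacobi-finite nondegenerate potential but no reddening sequence, must some quiver in its mutation class contain $X_7$, or the quiver of a once-punctured closed surface, as a full subquiver?}
\smallskip

We answer it in the negative. To state the result, fix an odd integer $N \ge 3$. Start from the vertices $(a, b)$, $1 \le a, b \le N$, and all arrows
\begin{equation}\label{grid}
(a, b) \to (a+1, b), \qquad (a, b) \to (a, b+1), \qquad (a+1, b+1) \to (a, b)
\end{equation}
between them. Add an arrow $(N, N) \to (1, 1)$, identify $(j, N)$ with $(N, N-j)$ for $1 \le j \le N-1$, and delete the resulting $2$-cycles. We obtain a quiver $Q_N$ with $N^2 - N + 1$ vertices. It lies on the real projective plane, and a signed sum of its faces is a potential $W_N$ (see Definition \ref{d:folded}).

\begin{theor}
Let $N \ge 3$ be odd.
\begin{enumerate}
\item[{\rm (1)}] The potential $W_N$ is nondegenerate, and its Jacobian algebra is a symmetric algebra of dimension $N (N^2 - N + 1)^2$.
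\item[{\rm (2)}] The quiver $Q_N$ has no reddening sequence, and the exchange graph of cluster-tilting objects in the cluster category of $(Q_N, W_N)$ is disconnected.
\item[{\rm (3)}] Every proper full subquiver of every quiver mutation equivalent to $Q_N$ has a rigid potential.
\item[{\rm (4)}] The quiver $Q_3$ is mutation equivalent to $X_7$. If $N \ge 5$, then $Q_N$ is of infinite mutation type, and in every quiver mutation equivalent to $Q_N$, every full subquiver of finite mutation type has a maximal green sequence.
\end{enumerate}
\end{theor}

For the proof, we unfold the projective plane to a sphere. Each hemisphere carries the dimer algebra of ${\rm Gr}(N, 2N)$, which was computed by Baur-King-Marsh \cite{BKM} in terms of the modules of Jensen-King-Su \cite{JKS}. Along the equator, the two hemispheres impose the relations
\[x^N = y^N \quad {\rm and} \quad x^N = -y^N,\]
which together make the algebra finite-dimensional. After folding, the paths between two vertices form a direct sum of two spaces whose dimensions always add up to $N$. Thus the Cartan matrix has rank one. This property survives mutation, and it keeps a grading of the quiver positive along every mutation sequence.

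The closest earlier work is that of Ladkani. He proved that the Jacobian algebras of closed surfaces are symmetric and studied their Cartan matrices \cite{Lad1}, used a linear invariant to exclude reddening sequences \cite{Lad2}, and constructed Jacobi-finite nondegenerate potentials on $X_7$ \cite{Lad3}. Our strategy in Section 5 builds on these ideas. Another one-sided gluing, of the Fock-Goncharov triangle, appears in the work of Chekhov-Shapiro on the symplectic groupoid \cite{CS}. Choi \cite{Cho} showed that their quivers of odd index have no reddening sequence; we do not know of a study of their potentials.

We do not settle the stronger question whether every Jacobi-finite \emph{rigid} quiver with potential has a reddening sequence; see Remark \ref{r:limits}.

Section 2 collects the facts on quivers with potential that we use. Section 3 describes the dimer algebra of ${\rm Gr}(N, 2N)$, and Section 4 computes the Jacobian algebra of $(Q_N, W_N)$. Parts (1)--(3) of the Theorem are proved in Section 5, and part (4) in Section 6.

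\section{Quivers with potential and reddening sequences}

We begin by fixing terminology, which is that of \cite{DWZ}. The ground field is $\C$, quivers are finite and have no loops, and paths are composed from left to right. For a quiver with potential (QP for short) $(Q, W)$, the Jacobian algebra $J(Q, W)$ is the quotient of the completed path algebra by the closed ideal generated by the cyclic derivatives $\partial_\alpha W$. Let $e_u$ be the idempotent at a vertex $u \in Q_0$. A QP is {\it reduced} if $W$ contains no $2$-cycle. We write $\mu_k(Q, W)$ for the reduced QP obtained by mutation at $k$. A QP is {\it nondegenerate} if no sequence of mutations, including the empty one, gives a quiver with a $2$-cycle.

\begin{defi}
A QP is {\it rigid} if every cycle is cyclically equivalent to an element of the Jacobian ideal. For a finite-dimensional algebra $J$, we set $\Tr(J) \coloneqq J/[J, J]$, and denote by $[p]$ the class of $p \in J$. A Jacobi-finite QP is rigid if and only if $\Tr(J(Q, W))$ is spanned by the classes $[e_u]$.
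\end{defi}

The {\it restriction} of $(Q, W)$ to a full subquiver is obtained by discarding the terms of $W$ that leave the subquiver. Its Jacobian algebra is the quotient of $J(Q, W)$ by the ideal generated by the idempotents of the deleted vertices.

\begin{prop}[{see \cite[Sects.\ 6 and 8]{DWZ}}]\label{p:rigid}
A rigid reduced QP has no $2$-cycles. Mutations and restrictions of a rigid QP are rigid.
\end{prop}

Suppose that $(Q, W)$ has no $2$-cycles, and that $J \coloneqq J(Q, W)$ is a finite-dimensional symmetric algebra. We set $P_u \coloneqq e_u J$. For $k \in Q_0$, define $X \coloneqq \bigoplus_{u} X_u \in K^b({\rm proj}\, J)$ by
\begin{equation}\label{tilting}
X_u \coloneqq P_u \quad (u \neq k), \qquad X_k \coloneqq \Bigl(P_k \longrightarrow \bigoplus_{\alpha \colon u \to k} P_u\Bigr),
\end{equation}
where the differential is given by the arrows ending at $k$, and the direct sum is placed in degree $0$. This is the Okuyama-Rickard complex. It is a tilting complex because $J$ is symmetric.

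\begin{prop}[{\cite{Miz}}]\label{p:mizuno}
The algebra $\End(X)$ is isomorphic to $J(\mu_k(Q, W))$, with the summand $X_u$ corresponding to the vertex $u$.
\end{prop}

Let $B = (b_{uv})$ be the skew-symmetric matrix of a quiver $Q$ without $2$-cycles, and place the identity matrix below it. A {\it reddening sequence} is a sequence of mutations of this extended matrix after which all entries of the lower block are nonpositive. Maximal green sequences are special reddening sequences. The next lemma is the usual mutation rule for gradings.

\begin{lem}\label{l:grading}
Let $d \in \Z^{Q_0}$ satisfy $Bd = 0$. Define $d' = \mu_k(d)$ by $d'_u \coloneqq d_u$ for $u \neq k$, and
\[d'_k \coloneqq -d_k + \sum_{\alpha \colon u \to k} d_u.\]
If mutation at $k$ takes an extended matrix $\binom{B}{C}$ to $\binom{B'}{C'}$, then $B'd' = 0$ and $C'd' = Cd$.
\end{lem}

\begin{proof}
Write $[m]_+ \coloneqq \max\{m, 0\}$. Since $Bd = 0$, we have $\sum_v [b_{kv}]_+ d_v = \sum_v [-b_{kv}]_+ d_v = d_k + d'_k$. Hence, for every row $i \neq k$ of the extended matrix,
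\begin{align*}
\sum_v b'_{iv} d'_v &= \sum_{v \neq k} \bigl(b_{iv} + [b_{ik}]_+ [b_{kv}]_+ - [-b_{ik}]_+ [-b_{kv}]_+\bigr) d_v - b_{ik} d'_k\\
&= \sum_{v \neq k} b_{iv} d_v + b_{ik}(d_k + d'_k) - b_{ik} d'_k = \sum_v b_{iv} d_v.
\end{align*}
The $k$-th row only changes sign, and $b_{kk} = 0$.
\end{proof}

\section{Dimer algebras of Grassmannians}

This section describes the dimer algebra of the rectangles seed of ${\rm Gr}(N, 2N)$ (see \cite{Sco, BKM}) in coordinates suited to gluing. Let $\Gamma$ be the quiver obtained from the grid \eqref{grid} by adding a vertex $\emptyset$ and three arrows
\[\emptyset \to (1, 1), \qquad (N, 1) \to \emptyset, \qquad (1, N) \to \emptyset.\]
It lies in a disc. Its {\it positive faces} are
\[(a, b) \to (a, b+1) \to (a+1, b+1) \to (a, b), \qquad \emptyset \to (1, 1) \to (2, 1) \to \cdots \to (N, 1) \to \emptyset,\]
and its {\it negative faces} are obtained from these by interchanging the two coordinates. Let $W_\Gamma$ be the sum of the positive faces minus the sum of the negative faces. The boundary vertices $v_i$, $i \in \Z/2N$, are
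\[v_0 \coloneqq \emptyset, \qquad v_j \coloneqq (j, N) \quad (1 \le j \le N), \qquad v_{N+j} \coloneqq (N, N-j) \quad (1 \le j \le N-1).\]
The vertices $v_i$ and $v_{i+1}$ are joined by one boundary arrow. This arrow lies in a unique face, and the rest of that face is a path of internal arrows in the opposite direction. We denote this arrow and this path, according to their directions, by
\[x_i \colon v_i \to v_{i+1}, \qquad y_i \colon v_{i+1} \to v_i.\]
The arrow is $x_i$ for $i = 1, \ldots, N-1, 2N-1$, and then the face is positive. It is $y_i$ for $i = 0, N, \ldots, 2N-2$, and then the face is negative.

The {\it dimer algebra} $A$ is the quotient of $\C\Gamma$ by the relations $\partial_\alpha W_\Gamma$ for the internal arrows $\alpha$. All faces based at a vertex $u$ give the same element $t_u \in A$, and $t \coloneqq \sum_u t_u$ is central.

\begin{defi}
Regard $(a, b)$ as the set of boxes $\{1, \ldots, a\} \times \{1, \ldots, b\}$, and $\emptyset$ as the empty set. The {\it profile} of a vertex $u$ is the function $h_u \colon \Z/2N \to \Z$ given by
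\[h_u(i) \coloneqq |i| + 2\, \#\{(r, s) \in u \mid r - s = i\} \qquad (-N \le i \le N).\]
For two vertices $u, v$, we set $D_{uv} \coloneqq (h_u - h_v)/2$.
\end{defi}

We have $h_u(i+1) - h_u(i) = \pm 1$ and $h_u(i) \equiv i \bmod 2$. The profile of $v_i$ has a unique local minimum, at $i$, and a unique local maximum, at $i + N$.

\begin{prop}[{see \cite[Sects.\ 9 and 10]{BKM}}]\label{p:basis}
The space $e_u A e_v$ has a basis $\{[u, v; c] \mid c \in \Z,\ c \ge \max D_{uv}\}$ such that
\[[u, v; c]\,[v, w; c'] = [u, w; c + c'], \qquad t_u = [u, u; 1].\]
\end{prop}

\begin{proof}
We explain how to read the result of \cite{BKM} in our coordinates. They prove that $e_u A e_v$ is a free $\C[t]$-module of rank one, generated by a path $p$ such that every path from $u$ to $v$ equals $t^j p$ for some $j \ge 0$. Give degree $1$ to the diagonal arrows and to the two arrows ending at $\emptyset$, and degree $0$ to the others. Every face has degree $1$. We define $[u, v; c]$ to be the class of any path of degree $c$, so it remains to determine the least degree.

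An arrow $u \to v$ of degree $c$ satisfies $h_u \le h_v + 2c$, and hence so does a path. Conversely, for $u = (a, b)$ and $v = (a', b')$, we have
\[\max D_{uv} = \min\{a, b, r\}, \qquad r \coloneqq \max\{a - a', b - b', 0\}.\]
If $r < \min\{a, b\}$, then $r$ diagonal arrows followed by arrows of degree $0$ lead from $u$ to $v$. In all cases, there is a path of degree $\min\{a, b\}$ from $u$ to $\emptyset$, and one of degree $0$ from $\emptyset$ to $v$. These paths also cover the cases $u = \emptyset$ and $v = \emptyset$.
\end{proof}

The next lemma is the well-known weak separation of rectangles.

\begin{lem}\label{l:arc}
If $\min D_{uv} \le c < \max D_{uv}$, then $\{i \in \Z/2N \mid D_{uv}(i) \le c\}$ is a nonempty proper cyclic interval.
\end{lem}

\begin{proof}
The cases involving $\emptyset$ are clear. Suppose that $u = (a, b)$ contains $v = (a', b')$. On the diagonal whose last box in $u$ is $(r, s)$, the value of $D_{uv}$ is $\min\{r, s, \max\{r - a', s - b', 0\}\}$. This weakly increases as $(r, s)$ moves from $(1, b)$ to $(a, b)$, and weakly decreases as it moves on to $(a, 1)$. The case $u \subset v$ is symmetric. Otherwise $u \setminus v$ and $v \setminus u$ are rectangles lying on disjoint sets of diagonals. In each case the circle is the union of two arcs on which $D_{uv}$ is monotone.
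\end{proof}

Set $e \coloneqq \sum_i e_{v_i}$, $x \coloneqq \sum_i x_i$, and $y \coloneqq \sum_i y_i$. The element $[u, v_i; c]$ corresponds to the translate $h_{v_i} + 2c$ lying above $h_u$. This translate is determined by its lowest point $(i, m)$, and it lies above $h_u$ exactly when $m \ge h_u(i)$. We denote this element by $p_u(i, m)$. Likewise, $[v_{i+N}, v; c]$ corresponds to the translate $h_{v_{i+N}} - 2c$ lying below $h_v$. If $(i, m)$ is its highest point, so that $m \le h_v(i)$, then we denote this element by $q_v(i, m)$. Here and below, $m \equiv i \bmod 2$.

Right multiplication by $x_i$ or $y_i$ raises the lowest point by at least $1$, and $x_i y_i = t_{v_i}$ raises it by $2$. From this we obtain
\begin{equation}\label{action}
\begin{aligned}
p_u(i, m)\, x &= p_u(i+1, m+1), & p_u(i, m)\, y &= p_u(i-1, m+1),\\
x\, q_v(i, m) &= q_v(i-1, m-1), & y\, q_v(i, m) &= q_v(i+1, m-1).
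\end{aligned}
\end{equation}
Since the highest and lowest points of a boundary profile differ in height by $N$, we also have
\begin{equation}\label{product}
p_u(i+N, m)\, q_v(i, m') = [u, v; (m + N - m')/2].
\end{equation}

Let $\Pi$ be the algebra with vertices $v_i$, arrows $x_i, y_i$, and relation $xy = yx$. By \eqref{action}, the natural map $\Pi \to eAe$ is surjective. Two monomials $e_{v_i} x^a y^b$ have the same image exactly when their exponents differ by a multiple of $(N, -N)$. We thus recover the boundary algebra of \cite{JKS}:
\begin{equation}\label{boundary}
eAe \simeq \Pi/(x^N - y^N).
\end{equation}
Under this isomorphism, $q_v(i, m)\, p_v(j, m')$ is the class of a monomial of length $m' - m + N$.

\section{Antipodal folding}

We now glue the boundary of the disc to itself, and compute the resulting Jacobian algebra. Recall that $N \ge 3$ is odd.

\begin{defi}\label{d:folded}
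In $\Gamma$, identify $v_i$ with $v_{i+N}$ for all $i$, and identify two pairs of boundary arrows by putting $y_N = -y_0$ and $x_{2N-1} = x_{N-1}$. On the resulting quiver $\widehat{Q}$, consider the potential
\[\widehat{W} \coloneqq W_\Gamma + \sum_{1 \le i \le N-2} x_i y_{i+N}.\]
We define $(Q_N, W_N)$ to be the reduced part of $(\widehat{Q}, \widehat{W})$.
\end{defi}

For $1 \le i \le N-2$, the terms of $\widehat{W}$ containing the arrow $x_i$ or $y_{i+N}$ are
\[x_i y_i - x_{i+N} y_{i+N} + x_i y_{i+N} = (x_i - x_{i+N})(y_{i+N} + y_i) + x_{i+N} y_i.\]
Hence reduction deletes these two arrows, and replaces the two adjacent triangles by the $4$-cycle $x_{i+N} y_i$. This gives the quiver described in the Introduction.

Let $J$ be the quotient of the uncompleted path algebra $\C\widehat{Q}$ by the cyclic derivatives of $\widehat{W}$. The derivatives with respect to internal arrows are the relations of $A$. Those with respect to boundary arrows, together with the two identifications of arrows, amount to
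\begin{equation}\label{gluing}
x_{i+N} = x_i, \qquad y_{i+N} = -y_i \qquad (i \in \Z/2N).
\end{equation}

We unfold these relations. Let $A'$ be a second copy of $A$, whose vertices and elements carry primes. Let $\widetilde{J}$ be obtained from $A$ and $A'$ by imposing
\[v_i = v'_{i+N}, \qquad x_i = x'_{i+N}, \qquad y_i = -y'_{i+N}.\]
Interchanging the two copies defines an involution of $\widetilde{J}$ that is free on vertices, and $J$ is its orbit algebra. Therefore, for vertices $u, v$ of $\Gamma$,
\begin{equation}\label{parity}
e_u J e_v = e_u \widetilde{J} e_v \oplus e_u \widetilde{J} e_{v'}.
\end{equation}
We call the two summands {\it even} and {\it odd}. Regard $e'A'$ and $A'e'$ as $\Pi$-modules through the identifications above. By \eqref{boundary} and the oddness of $N$, the kernel of $\Pi \to e'A'e'$ is generated by $x^N + y^N$. The image of this element in $A$ is $2x^N$. We set $I \coloneqq A x^N A$, and define $I' \subset A'$ in the same way.

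\begin{lem}\label{l:pushout}
The natural maps
\[e_u (A/I) e_v \to e_u \widetilde{J} e_v, \qquad e_u A e \otimes_\Pi e' A' e_{v'} \to e_u \widetilde{J} e_{v'}\]
are isomorphisms.
\end{lem}

\begin{proof}
We define a linear category $\mathcal{M}$ on the disjoint union of the two vertex sets, with morphism spaces given by
\[\begin{pmatrix} A/I & Ae \otimes_\Pi e'A' \\ A'e' \otimes_\Pi eA & A'/I' \end{pmatrix}.\]
For $p \in Ae$ and $q' \in e'A'$, we have $2p x^N \otimes q' = p \otimes (x^N + y^N) q' = 0$. Since $eAe$ is a quotient of $\Pi$, it follows that $I$ annihilates the upper right entry. Thus $A/I$, and similarly $A'/I'$, acts on the off-diagonal entries. We set
\[(p \otimes q')(p' \otimes q) \coloneqq p w q \in A/I,\]
where $w \in \Pi$ is any preimage of $q'p' \in e'A'e'$, and define the opposite product symmetrically. The choice of $w$ is immaterial because $x^N + y^N$ maps into $I$. The composition is associative: either way of bracketing replaces the same boundary-to-boundary factors by elements of $\Pi$, and these move across the tensor signs.

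Multiplication defines a functor $\mathcal{M} \to \widetilde{J}$. In $\mathcal{M}$, the elements $e_{v_i} \otimes e_{v'_{i+N}}$ are isomorphisms between $v_i$ and $v'_{i+N}$, and they carry $x, y$ to $x', -y'$. After identifying objects along them, the defining relations of $\widetilde{J}$ hold in $\mathcal{M}$. This gives an inverse functor.
\end{proof}

\begin{prop}\label{p:spaces}
Let $u, v$ be vertices of $\Gamma$, and write $D \coloneqq D_{uv}$.
\begin{enumerate}
\item[{\rm (1)}] The even part of $e_u J e_v$ has the basis $\{[u, v; c] \mid \max D \le c \le \min D + N - 1\}$.
\item[{\rm (2)}] The odd part of $e_u J e_v$ has a basis $\{\langle u, v; c\rangle \mid \min D \le c \le \max D - 1\}$. These bases satisfy
\[\langle u, v; c\rangle \langle v, u; c'\rangle = \pm t_u^{N + c + c'}.\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{action} and \eqref{product}, the space $e_u I e_v$ is spanned by the elements
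\[p_u(i, m)\, x^N q_v(i, m') = [u, v; N + (m - m')/2], \qquad m \ge h_u(i),\ m' \le h_v(i).\]
These are exactly the $[u, v; c]$ with $c \ge \min D + N$. Part (1) now follows from Lemma \ref{l:pushout}.

By the same lemma, the odd part is generated by the elements
\[z_c(i, m) \coloneqq p_u(i, m) \otimes q'_v(i, m - 2c), \qquad h_u(i) \le m \le h_v(i) + 2c.\]
By \eqref{action}, its defining relations are
\begin{equation}\label{edges}
z_c(i+1, m+1) = z_c(i, m), \qquad z_c(i-1, m+1) = -z_c(i, m),
\end{equation}
imposed whenever both sides are defined. Fix $c$, and regard these relations as the edges of a graph on the points $(i, m)$. The column over $i$ is nonempty exactly when $D(i) \le c$. Two consecutive points $(i, m), (i, m+2)$ of a column are both joined to $(i+1, m+1)$. The lowest points of two adjacent nonempty columns are also joined. Hence the graph, if nonempty, is connected by Lemma \ref{l:arc}.

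If we lift $i$ to $\Z$ along a path in the graph, then \eqref{edges} says that $(-1)^{(m-i)/2} z_c(i, m)$ is constant along the path. For $\min D \le c < \max D$, the graph lies over a proper interval. The signs are then consistent, and the $z_c(i, m)$ span a line; we let $\langle u, v; c\rangle$ be any one of them. For $c \ge \max D$, the graph of $h_u$ is a closed path going once around the circle. It gives $z_c = (-1)^N z_c$, and hence $z_c = 0$.

It remains to compute the product. The element $q'_v(i, m - 2c)\, p'_v(j, n)$ is, up to sign, the image of a monomial of $\Pi$ of length $n - m + 2c + N$. Therefore,
\begin{align*}
\bigl(p_u(i, m) \otimes q'_v(i, m - 2c)\bigr)\bigl(p'_v(j, n) \otimes q_u(j, n - 2c')\bigr) &= \pm p_u(j + N, n + 2c + N)\, q_u(j, n - 2c')\\
&= \pm [u, u; N + c + c'],
\end{align*}
where the last equality is \eqref{product}.
\end{proof}

\begin{thm}\label{t:symmetric}
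The algebra $J$ is the Jacobian algebra of $(Q_N, W_N)$. It is symmetric, and
\[\dim e_u J e_v = N, \qquad e_u J e_u = \C[t_u]/(t_u^N)\]
for all vertices $u, v$.
\end{thm}

\begin{proof}
The function $D_{uv}$ changes by at most $1$ at each of the $2N$ steps, so $\max D_{uv} - \min D_{uv} \le N$. Thus the two dimensions in Proposition \ref{p:spaces} add up to $N$. For $u = v$, we have $D_{uu} = 0$; hence the odd part vanishes, and $e_u J e_u = \C[t_u]/(t_u^N)$.

The ideal of $J$ generated by the arrows meets each local ring $e_u J e_u$ in a proper ideal. It is therefore contained in the radical, and is nilpotent. It follows that $J = J(\widehat{Q}, \widehat{W}) \simeq J(Q_N, W_N)$.

By \eqref{gluing}, we have
\begin{equation}\label{sign}
t_{v_{i+N}} = -t_{v_i}.
\end{equation}
As $N - 1$ is even, the element $t_u^{N-1}$ depends only on the image of $u$ in $Q_N$. Let $\varphi \colon J \to \C$ be the coefficient of $t_u^{N-1}$ on each $e_u J e_u$, and zero on $e_u J e_v$ for distinct vertices of $Q_N$.

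We claim that $\varphi(pq) = \varphi(qp)$. The algebra $J$ is generated by the images of the spaces $e_u A e_v$, so we may assume that $p = [u, v; c]$ and $q \in e_v J e_u$. If $q = [v, u; c']$, then the two products are $t_u^{c+c'}$ and $t_v^{c+c'}$. If $q$ is odd, then both products are odd, and hence zero. This proves the claim.

Finally, $D_{vu} = -D_{uv}$. By Proposition \ref{p:spaces}, the form $\varphi$ pairs $[u, v; c]$ with $[v, u; N-1-c]$, and $\langle u, v; c\rangle$ with $\langle v, u; -1-c\rangle$. Its matrix on $e_u J e_v \times e_v J e_u$ is thus a signed permutation matrix. Hence $\varphi$ is a symmetrizing form.
\end{proof}

\begin{cor}\label{c:trace}
The element $z \coloneqq \sum_{u \in (Q_N)_0} t_u^2$ is central in $J$. For $j \ge 1$, the class $\tau_j \coloneqq [z^j e_u]$ is independent of $u$. The space $\Tr(J)$ is spanned by the classes $[e_u]$ and $\tau_j$.
\end{cor}

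\begin{proof}
The element $z$ is well-defined by \eqref{sign}, and it is central because $t$ is central in $A$. Let $\alpha \colon u \to v$ be an arrow of $\Gamma$, and $\alpha\beta$ a face. Then $[t_u^j] = [(\alpha\beta)^j] = [(\beta\alpha)^j] = [t_v^j]$ for $j \ge 1$. Hence $[t_u^j]$ is the same for all vertices $u$ of $\Gamma$. By \eqref{sign}, it vanishes for odd $j$. The classes $[t_u^j]$, $j \ge 0$, span $\Tr(J)$ by Theorem \ref{t:symmetric}.
\end{proof}

\section{Mutations of the folded quiver}

Our next goal is to show that the structure found above persists under mutation.

\begin{defi}
Let $(Q, W)$ be a reduced QP with at least three vertices, $B$ its skew-symmetric matrix, and $\Lambda \coloneqq J(Q, W)$. For $d \in \Z_{>0}^{Q_0}$, we consider the following conditions:
\begin{enumerate}
\item[${\rm (S)}_1$] the algebra $\Lambda$ is finite-dimensional and symmetric, and $\dim e_u \Lambda e_v = N d_u d_v$ for all $u, v$;
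\item[${\rm (S)}_2$] there exist a central element $z \in \Lambda$ and classes $\tau_j \in \Tr(\Lambda)$, $j \ge 1$, such that $[z^j e_u] = d_u \tau_j$ for all $u, j$, and $\Tr(\Lambda)$ is spanned by the $[e_u]$ and $\tau_j$;
\item[${\rm (S)}_3$] $Bd = 0$.
\end{enumerate}
\end{defi}

Every vertex of $Q_N$ has as many incoming as outgoing arrows. By Theorem \ref{t:symmetric} and Corollary \ref{c:trace}, the QP $(Q_N, W_N)$ therefore satisfies these conditions with $d = (1, \ldots, 1)$.

\begin{lem}\label{l:restriction}
If $(Q, W, d)$ satisfies ${\rm (S)}_1$ and ${\rm (S)}_2$, then the restriction of $(Q, W)$ to any proper full subquiver is rigid. In particular, $Q$ has no $2$-cycles.
\end{lem}

\begin{proof}
The trace space of the restriction is a quotient of $\Tr(\Lambda)$. If $u$ is a deleted vertex, then $\tau_j = d_u^{-1}[z^j e_u]$ maps to zero. Hence the quotient is spanned by classes of idempotents. Any two vertices lie in a proper full subquiver, so the last assertion follows from Proposition \ref{p:rigid}.
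\end{proof}

\begin{prop}\label{p:mutation}
If $(Q, W, d)$ satisfies ${\rm (S)}_1$--${\rm (S)}_3$, then so does $(\mu_k(Q, W), \mu_k(d))$ for every vertex $k$. In particular, all entries of $\mu_k(d)$ are positive.
\end{prop}

\begin{proof}
The mutation is defined by Lemma \ref{l:restriction}. Set $d' \coloneqq \mu_k(d)$. Condition ${\rm (S)}_3$ follows from Lemma \ref{l:grading}. Let $X$ be the complex \eqref{tilting}, and identify the new Jacobian algebra with $\Lambda' \coloneqq \End(X)$ by Proposition \ref{p:mizuno}. This algebra is derived equivalent to $\Lambda$. Hence it is symmetric, and its center is isomorphic to that of $\Lambda$ (see \cite{Ric1, Ric2}).

Since $X$ is a tilting complex, $\dim \Hom(X_u, X_v)$ is the Euler characteristic of the total Hom complex. By ${\rm (S)}_1$ and bilinearity, we obtain
\[\dim \Hom(X_u, X_v) = N d'_u d'_v.\]
Taking $u = v = k$ shows that $d'_k \neq 0$. Taking $u = k \neq v$ shows that $d'_k d_v \ge 0$. Thus $d'_k > 0$, and ${\rm (S)}_1$ holds.

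An endomorphism of a finitely generated projective $\Lambda$-module has a Hattori-Stallings trace in $\Tr(\Lambda)$. For a chain endomorphism of $X$, take the alternating sum of the traces of its components. This sum vanishes on commutators and on null-homotopic maps, so it defines a linear map
\[{\rm tr} \colon \Tr(\Lambda') \to \Tr(\Lambda).\]
Multiplication by $z$ on $X$ is a central element $z' \in \Lambda'$. For the idempotents $e'_u \in \Lambda'$, we have
\[{\rm tr}[e'_u] = [e_u] \quad (u \neq k), \qquad {\rm tr}[e'_k] = -[e_k] + \sum_{\alpha \colon u \to k} [e_u], \qquad {\rm tr}[(z')^j e'_u] = d'_u \tau_j.\]
Hence ${\rm tr}$ is surjective. The trace space of a symmetric algebra is dual to its center, so the two trace spaces have the same dimension. Therefore, ${\rm tr}$ is bijective, and ${\rm (S)}_2$ holds with $z'$ and the classes ${\rm tr}^{-1}(\tau_j)$.
\end{proof}

\begin{proof}[Proof of parts {\rm (1)--(3)} of the Theorem]
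By Proposition \ref{p:mutation} and induction, every iterated mutation of $(Q_N, W_N)$ is defined and satisfies ${\rm (S)}_1$--${\rm (S)}_3$. Lemma \ref{l:restriction} now gives the nondegeneracy of $W_N$, as well as part (3). The rest of part (1) is Theorem \ref{t:symmetric}.

Apply any mutation sequence to the extended matrix of $Q_N$ and to the vector $(1, \ldots, 1)$. Let $C$ be the resulting lower block, and $d$ the resulting vector. By Lemma \ref{l:grading}, we have $Cd = (1, \ldots, 1)$. All entries of $d$ are positive, so $C$ has a positive entry. Hence the sequence is not reddening.

By \cite[Sect.\ 4]{AIR}, the exchange graph of cluster-tilting objects is that of two-term silting complexes over $J$. These are tilting complexes because $J$ is symmetric. For $Y \in K^b({\rm proj}\, J)$, let $d(Y)$ be the alternating sum of the numbers of indecomposable summands of its terms. If $Y, Y'$ are indecomposable summands of a tilting complex, then $\dim \Hom(Y, Y') = N d(Y) d(Y')$ as above. Hence $d$ is nonzero and of constant sign on these summands. Adjacent complexes share a summand, so this sign is constant on each connected component of the exchange graph. It is positive for $J$ and negative for $J[1]$. This proves part (2).
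\end{proof}

\section{Relation with quivers of finite mutation type}

To deduce part (4) from part (3), we show that none of the obstructions of finite mutation type has a rigid potential. These obstructions are given by the following classification.

\begin{prop}[{\cite{Mil}}]\label{p:mills}
A connected quiver of finite mutation type has a maximal green sequence unless it comes from a triangulation of a once-punctured closed surface or is mutation equivalent to $X_7$.
\end{prop}

\begin{ex}\label{e:X7}
Consider the case $N = 3$. We name the vertices of $Q_3$ as follows:
\[o = (2, 2), \qquad (a_1, a_2, a_3) = ((1, 1), (1, 3), (2, 3)), \qquad (b_1, b_2, b_3) = ((3, 3), (1, 2), (2, 1)).\]
The arrows are $o \to a_i$, $b_i \to o$, $b_i \to a_i$, and $a_i \to b_j$ for $i \neq j$. Mutation at $o$ gives three triangles $o \to b_i \rightrightarrows a_i \to o$ with a common vertex. This is the quiver $X_7$.

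The nine terms of $W_3$, which we call faces, are the six triangles $o \to a_i \to b_j \to o$ and the three squares $a_i \to b_j \to a_j \to b_i \to a_i$. Each face is a full subquiver. Each arrow lies in two faces, and each path of length two lies in at most one face. Give degree $3/8$ to the arrows at $o$, and degree $1/4$ to the others. Then the faces have degree $1$, and all other cycles have greater degree.
\end{ex}

We use the following consequence of Proposition \ref{p:rigid}: if an oriented cycle is a full subquiver, then it occurs in every rigid potential. The reductions by successive substitutions below are standard (see \cite{DWZ, GLS}).

\begin{lem}\label{l:X7}
No quiver mutation equivalent to $X_7$ has a rigid potential.
\end{lem}

\begin{proof}
By Proposition \ref{p:rigid}, it is enough to treat $Q_3$. Suppose that $S$ is a rigid potential on it. All nine faces occur in $S$. Their arrow-incidence vectors are linearly independent. Indeed, in a linear relation, adjacent faces have opposite coefficients; the three squares are pairwise adjacent, and each triangle is adjacent to a square. Hence, after rescaling the arrows, $S$ is the sum of $W_3$ and terms of degree greater than $1$.

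Fix a triangle $f$, and let $\epsilon = \pm 1$ be its coefficient in $W_3$. By Corollary \ref{c:trace}, every homogeneous potential is cyclically equivalent to a homogeneous element of the form $\sum_\alpha p_\alpha \partial_\alpha W_3 + s f^2$ with $s \in \C$. Substituting $\alpha \mapsto \alpha - p_\alpha$ in increasing degrees, we may assume that $S = W_3 + s f^2$.

The form $\varphi$ of Theorem \ref{t:symmetric} defines a functional on cycles up to rotation. It is supported in degree $2$, and $\varphi(f^2) = 1$. Let $\psi$ agree with $\varphi$, except that $\psi(f) \coloneqq -2s\epsilon$. Then $\psi(\alpha\, \partial_\alpha S) = 0$ for every arrow $\alpha$. Let $p \neq \alpha$ be a path parallel to $\alpha$. The cycles in $p\, \partial_\alpha W_3$ are not faces, because a path of length two lies in at most one face. Hence $\deg p > \deg \alpha$, and so
\[\psi(p\, \partial_\alpha S) = \varphi(p\, \partial_\alpha W_3) = 0.\]
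Thus $\psi$ vanishes on the Jacobian ideal of $S$, but not on $f^2$. This contradicts rigidity.
\end{proof}

The next lemma extends to arbitrary potentials the once-punctured case of a non-rigidity result of \cite{Lad1}.

\begin{lem}\label{l:surface}
The quiver of a triangulation of a once-punctured closed surface has no rigid potential.
\end{lem}

\begin{proof}
By Proposition \ref{p:rigid}, we may choose the triangulation. Present the surface of genus $g \ge 1$ as a $4g$-gon with opposite sides identified, and draw all diagonals from one corner. Let $T$ be the sum of the $3$-cycles given by the triangles, and $G$ the cycle around the puncture, which contains each arrow once. A cycle that does not contain two consecutive arrows of a triangle is a power of $G$.

Suppose that $S$ is rigid. We may assume that its cubic part is $T$. For $g \ge 2$, no two triangles share two sides; hence the terms of $T$ are full subquivers and are the only $3$-cycles, and we rescale the arrows. For $g = 1$, rigidity implies that the cubic part lies in the open ${\rm GL}_2(\C)^3$-orbit in $\C^2 \otimes \C^2 \otimes \C^2$, which is the orbit of $T$.

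If $\alpha\beta\gamma$ is a term of $T$, then the substitution $\alpha \mapsto \alpha - sp$ removes a term $s\, p\beta\gamma$ of length at least $4$, and creates only longer terms. By iteration, we may assume that
\[S = T + \sum_{m \ge 1} s_m G^m.\]
Let $n$ be the least index with $s_n \neq 0$, or $n = 1$ if there is none. Define a functional $\psi$ on cycles up to rotation, with value $1$ on $G^n$, value $-n s_n$ on each term of $T$, and value $0$ elsewhere. Then $\psi(\alpha\, \partial_\alpha S) = 0$. For a path $p \neq \alpha$ parallel to $\alpha$, no cycle of $p\, \partial_\alpha S$ is $G^n$ or a term of $T$. Thus $\psi$ vanishes on the Jacobian ideal, but not on $G^n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part {\rm (4)} of the Theorem]
The case $N = 3$ is Example \ref{e:X7}. Let $N \ge 5$. The connected quiver $Q_N$ has more than seven vertices. Its vertex $(2, 2)$ has three incoming arrows, whereas every vertex of the quiver of a once-punctured closed surface has two. By part (2) and Proposition \ref{p:mills}, it follows that $Q_N$ is of infinite mutation type.

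Now take a connected full subquiver of finite mutation type in a quiver mutation equivalent to $Q_N$. It is a proper subquiver, and so it has a rigid potential by part (3). By Lemmas \ref{l:X7} and \ref{l:surface}, it is not one of the exceptions in Proposition \ref{p:mills}. Hence it has a maximal green sequence. For a disconnected subquiver, we concatenate the sequences of its components.
\end{proof}

\begin{rem}\label{r:limits}
The QP $(Q_N, W_N)$ is not itself rigid, since $\varphi(t_u^{N-1}) = 1$. We have not proved that every proper full subquiver occurring in its mutation class has a reddening sequence. By part (3), either this holds, so that $Q_N$ is a minimal obstruction, or one of these subquivers carries a Jacobi-finite rigid potential and has no reddening sequence.
\end{rem}

\end{document}
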